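\documentclass[12pt,reqno]{amsart}

\usepackage{amscd,amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\bu{\bullet}
\def\one{\mathbf 1}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cQ{\mathcal Q}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\cW{\mathcal W}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\renewcommand{\epsilon}{\varepsilon}

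\title{Intrinsic Formality and Equivariant Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the finite groups $G$ for which the Grassmannians of all complex
representations of $G$ are intrinsically formal in the equivariant sense.
They are exactly the cyclic groups of prime power order.  For every other group
we construct infinitely many rational $G$-homotopy types whose fixed point sets
have the same cohomology diagram as one Grassmannian.  This settles the case
left open by Basu and Thandar.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask whether the rational homotopy type of a Grassmannian,
with a linear action of a finite group $G$, is forced by cohomology.  Without
the group the answer is yes.  The cohomology ring is a complete intersection on
generators of even degree, and such a ring is intrinsically formal: every
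commutative differential graded algebra having this cohomology is formal,
\cite{HS}.  The rational homotopy type of a $G$-space $X$, on the other hand,
is recorded by a whole diagram of algebras, one for each component of each
fixed point set $X^H$, see \cite{El}, \cite{Tr}.  Formality will always refer to
this diagram, and not to the Borel construction.  Fine and Triantafillou
\cite{FT} showed that compact K\"ahler manifolds with holomorphic actions are
formal in this sense.  The stronger property, that every diagram with the same
cohomology is formal, was introduced by Santhanam and Thandar \cite{ST}.

Basu and Thandar \cite{BT} have recently proved that the projective space and
the complete flag manifold of a complex representation $V$ have this stronger
property for every finite group.  For the Grassmannians $\Gr_d(V)$ and the other
partial flag manifolds they prove it when $G$ is cyclic of prime power order,
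and they leave the remaining groups undecided.  We shall show that it fails for
all of the remaining groups, Theorem \ref{main}.  The failure is not confined to
exceptional cases.  If $V$ is a multiple of the regular representation, then
$\Gr_d(V)$ is not intrinsically formal as soon as $d$ and $\dim V-d$ are at
least $5|G|^2$.  The same class of groups occurs in the problem of splitting
equivariant H-spaces into Eilenberg-MacLane spaces, see \cite{Go}.

The group theory enters through one fact: a finite group which is not cyclic of
prime power order has two maximal subgroups $K_1$, $K_2$ which are not
conjugate.  A component $Y$ of $X^G$ is included into $X^{K_1\cap K_2}$ by way
of $X^{K_1}$ and also by way of $X^{K_2}$.  We insert a non-trivial homotopy
between these two routes.  This does not affect cohomology.  Two things have to
be proved: that the homotopy can be inserted compatibly with all the other
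subgroups, and that no change of models removes it.  For the first we use bar
complexes, which give strictly functorial models.  For the second we use a
secondary invariant of commutative squares, and show that it is non-zero by a
computation with Chern characters.

As an application we obtain infinitely many rational $G$-homotopy types with the
cohomology diagram of a single Grassmannian.  The last section gives an explicit
example for the Klein four-group.  The facts about bar complexes which we need
are collected in an appendix.

Throughout, $G$ is finite, representations are complex and
finite-dimensional, and cohomology has rational coefficients.  We write $\Irr H$
for the set of irreducible representations of a group $H$, up to isomorphism,
and $\one$ for the trivial one.  The trivial group counts as cyclic of prime
power order.

\section{$\mathcal{CDGA}$ and function complexes}

Let $\mathcal{CDGA}$ be the category of non-negatively graded commutative
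differential graded $\Q$-algebras, including the zero algebra.  Its objects will
be called CDGA's.  We use the model structure of \cite{BG}, in which weak
equivalences are quasi-isomorphisms, fibrations are surjections, and Sullivan
algebras are cofibrant.  A {\it model} of a graded algebra $A$, regarded as a
CDGA with zero differential, will mean a surjective quasi-isomorphism $M\to A$
with $M$ cofibrant.  Cofibrant replacements can be chosen functorially.

The function complex $F(M,D)$ is the simplicial set whose $n$-simplices are the
maps $M\to D\otimes\Omega(\Delta^n)$, where $\Omega$ denotes polynomial forms.
Thus a path in $F(M,D)$ is a homotopy $M\to D\otimes\Q[t,dt]$.  We need the
following facts from \cite{BG}, section 5.  A cofibration $M\to M'$ induces a
Kan fibration $F(M',D)\to F(M,D)$.  For cofibrant $M$, the homotopy type of
$F(M,D)$ is invariant under quasi-isomorphisms in either variable.  If $M$ is
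free on one generator of degree $n$ and has zero differential, then
$\pi_iF(M,D)=H^{n-i}(D)$.

\begin{definition}
An {\it even complete intersection} is a graded algebra $A=P/I$, where
$P=\Q[x_1,\dots,x_l]$ has generators of positive even degree and $I$ is
generated by a homogeneous regular sequence $f_1,\dots,f_k$.  If $A\to H$ is a
homomorphism of graded algebras, we put
\begin{equation}
T(A,H)=\coker\big(\Der(P,H)\to\Hom_P(I,H)\big),
\end{equation}
where on both sides we take only the maps of degree $-2$.
\end{definition}

This is the degree $-2$ part of the module $T^1$ of \cite{LS}.  It does not
depend on the presentation, it is contravariant in $A$ and covariant in $H$, and
it commutes with extension of scalars.  Since $I/I^2$ is free over $A$ on the
$f_j$, an element of $\Hom_P(I,H)$ is given by arbitrary values on the $f_j$.
The Koszul complex $P\otimes\bigwedge(y_1,\dots,y_k)$, with $dy_j=f_j$, is a
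model of $A$.

The next lemma is a special case of the description of function complexes by
derivations, see \cite{BL}.  We include the proof because we need the explicit
formula.

\begin{lemma}\label{pi1}
Let $M\to A$ be a model of an even complete intersection, and let $D$ be a CDGA
whose cohomology $H$ vanishes in odd degrees.
\begin{enumerate}
\item Passing to cohomology gives a bijection from $\pi_0F(M,D)$ to the set of
homomorphisms $A\to H$.
\item For each $\phi:M\to D$ there is an isomorphism
$\pi_1(F(M,D),\phi)\approx T(A,H)$.  It is natural in $M\to A$ and in $D$, and
it is compatible with change of base point along paths.
\item If $M$ is the Koszul complex and the $b_j\in D$ are cocycles of degree
$|f_j|-2$, then the loop
\begin{equation}\label{loop}
x_i\mapsto\phi(x_i),\qquad y_j\mapsto\phi(y_j)+b_j\,dt
\end{equation}
corresponds to the class of the homomorphism $f_j\mapsto[b_j]$.
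\end{enumerate}
\end{lemma}

\begin{proof}
We may take $M$ to be the Koszul complex.  Consider the Kan fibration
$F(M,D)\to F(P,D)$.  The components of the base correspond to the homomorphisms
$P\to H$.  They are simply connected, and have $\pi_2=\bigoplus H^{|x_i|-2}$,
which is $\Der(P,H)$ in degree $-2$.  The fibre over $\phi:P\to D$ is non-empty
exactly when all the $\phi(f_j)$ are exact.  In that case it is a translate of
$F(\bigwedge(y_1,\dots,y_k),D)$, taken with zero differential.  So it is
connected, and its fundamental group is $\bigoplus H^{|f_j|-2}$, represented by
the loops \eqref{loop}.  This proves (1), and shows that $\pi_1F(M,D)$ is the
cokernel of the boundary map.

To compute the boundary map, let $e_i$ be cocycles of degree $|x_i|-2$, and let
$\eta=t_1dt_2-t_2dt_1$ on $\Delta^2$.  Then
$x_i\mapsto\phi(x_i)+e_i\,d\eta$ represents the corresponding element of
$\pi_2F(P,D)$.  It lifts to $M$ by
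$$
y_j\mapsto\phi(y_j)+\sum_i\phi(\partial f_j/\partial x_i)\,e_i\,\eta .
$$
The form $\eta$ vanishes on two edges and restricts to $dt_2$ on the third.  So
the boundary map is, up to sign, the restriction of derivations to $I$.  This
gives the isomorphism in (2), and also (3).

Naturality in $D$ is clear.  Applied to the two evaluations
$D\otimes\Q[t,dt]\to D$, it gives the statement on base points.  A homomorphism
$A\to A'$ lifts to a map $P\to P'$ with $f_j\mapsto\sum g_{jl}f'_l$, and then to
the map of Koszul complexes with $y_j\mapsto\sum g_{jl}y'_l$.  This map pulls
back a loop of the form \eqref{loop} to a loop of the same form, with
$b_j=\sum\phi(g_{jl})b'_l$.  That is the formula for $T(A',H)\to T(A,H)$.  By
(1), any other map of models inducing $A\to A'$ is homotopic to this one.
\end{proof}

\section{Fixed point diagrams and intrinsic formality}

Let $X$ be a $G$-space.  A $G$-map $G/H\to G/K$ has the form $eH\mapsto gK$ with
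$g^{-1}Hg\subset K$, and induces the map $X^K\to X^H$, $x\mapsto gx$.  Let $\cC$
be the category whose objects are the pairs $c=(G/H,\alpha)$, with $\alpha$ a
path component of $X^H$.  A morphism $(G/H,\alpha)\to(G/K,\beta)$ is a $G$-map
for which the induced map carries $\beta$ into $\alpha$.  The Sullivan-de Rham
algebras of the components form a functor $\cC\to\mathcal{CDGA}$.  Its
cohomology $A(c)=H^\bu(\alpha)$ is called the {\it cohomology diagram} of $X$.

\begin{definition}
Two diagrams $\cC\to\mathcal{CDGA}$ are {\it quasi-isomorphic} if they are
joined by a chain of natural quasi-isomorphisms.  A diagram is {\it formal} if
it is quasi-isomorphic to its cohomology.  The $G$-space $X$ is {\it
intrinsically formal} if every diagram whose cohomology is isomorphic to $A$ is
formal.
\end{definition}

We may now state the result of \cite{BT}, Theorem B, which gives one direction
of our main theorem and is used nowhere else.

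\begin{theorem}[Basu-Thandar]\label{BTthm}
If $G$ is cyclic of prime power order, then all Grassmannians and partial flag
manifolds of all representations of $G$ are intrinsically formal.
\end{theorem}

From now on $X=\Gr_d(V)$.  The components of $X^H$ correspond to the isomorphism
classes of $d$-dimensional $H$-submodules $U\subset V$.  Let $c$ be the object
given by $H$ and $U$, and let $a_\chi$ and $b_\chi$ be the multiplicities of
$\chi\in\Irr H$ in $U$ and in $V/U$.  The component is
$$
\prod_{\chi\in\Irr H}\Gr_{a_\chi}(\Hom_H(\chi,V)).
$$
On it we have the tautological bundles $\cU_\chi$ and the quotient bundles
$\cQ_\chi$, of ranks $a_\chi$ and $b_\chi$.

We need a presentation of $A(c)$ which is functorial in $c$.  Let $P(c)$ be the
polynomial algebra on symbols $u_{\chi,i}$, $1\le i\le a_\chi$, and
$v_{\chi,i}$, $1\le i\le b_\chi$.  Let $S(c)$ be the polynomial algebra on
symbols $s_{\chi,i}$, $1\le i\le a_\chi+b_\chi$.  A symbol with index $i$ has
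degree $2i$.  Write $u_\chi=1+u_{\chi,1}+u_{\chi,2}+\cdots$, and similarly
$v_\chi$ and $s_\chi$.  Define
\begin{equation}
S(c)\longrightarrow P(c)\longrightarrow A(c)
\end{equation}
by sending $s_\chi$ to $u_\chi v_\chi$, and sending $u_\chi$ and $v_\chi$ to the
total Chern classes of $\cU_\chi$ and $\cQ_\chi$.  By Borel's theorem \cite{Bo},
$P(c)$ is free over $S(c)$ and $A(c)=P(c)/S(c)^+P(c)$.  In particular $A(c)$ is
an even complete intersection.

Given a morphism $c\to c'$ as above, let $n_{\chi\psi}$ be the multiplicity of
$\chi\in\Irr H$ in the pull-back of $\psi\in\Irr K$ along $h\mapsto g^{-1}hg$.
It depends only on the coset $gK$.  The bundle $\cU_\chi$ pulls back to
$\bigoplus_\psi\cU_\psi^{\oplus n_{\chi\psi}}$, and likewise for $\cQ_\chi$.
Accordingly we define $P(c)\to P(c')$ and $S(c)\to S(c')$ by
\begin{equation}\label{whitney}
u_\chi\mapsto\prod_\psi u_\psi^{n_{\chi\psi}},\qquad
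v_\chi\mapsto\prod_\psi v_\psi^{n_{\chi\psi}},\qquad
s_\chi\mapsto\prod_\psi s_\psi^{n_{\chi\psi}}.
\end{equation}
The matrices $(n_{\chi\psi})$ multiply under composition.  So $S\to P\to A$ are
maps of diagrams on $\cC$.  By Lemma \ref{bar} of the appendix, the bar
complexes
\begin{equation}
B(c)=B(P(c),S(c))
\end{equation}
form a diagram with a natural map $B\to A$, and each $B(c)\to A(c)$ is a model.

\section{Generalities concerning squares}

In this section we define an obstruction to the formality of a commutative
square.  It is a secondary invariant, of the kind which appears when homotopy
commutative diagrams are rectified, \cite{DKS}.  Fix a commutative square
$A_\bu$ of even complete intersections
\begin{equation}\label{square}
\begin{CD}
A_0 @>>> A_1\\
@VVV @VVV\\
A_2 @>>> A_\infty
\end{CD}
\end{equation}
and let $\cT$ be the quotient of $T(A_0,A_\infty)$ by the images of the four
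groups $T(A_0,A_i)$ and $T(A_i,A_\infty)$, $i=1,2$.

Let $D_\bu$ be a commutative square of CDGA's, and let
$\iota:A_\bu\to H(D_\bu)$ be an isomorphism of squares.  Choose a commutative
square of models $\pi:M_\bu\to A_\bu$.  By Lemma \ref{pi1} there are maps
$\phi_k:M_k\to D_k$ inducing $\iota$, for $k=0,1,2,\infty$.  By the same lemma,
for each of the four arrows $k\to l$ there is a path in $F(M_k,D_l)$ between the
composites $M_k\to D_k\to D_l$ and $M_k\to M_l\to D_l$.  Carry these four paths
into $F(M_0,D_\infty)$ by composition.  The paths for $0\to1$ and $1\to\infty$
lead from $M_0\to D_0\to D_\infty$ to $M_0\to M_\infty\to D_\infty$, and so do
the paths for $0\to2$ and $2\to\infty$.  Going out by the first route and back
by the second, we get a loop, and hence an element of $T(A_0,A_\infty)$.

\begin{definition}
We denote the image of this element in $\cT$ by $\Theta(D_\bu,\iota)$.
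\end{definition}

\begin{proposition}\label{theta}
The class $\Theta(D_\bu,\iota)$ does not depend on the choices made.  Moreover:
\begin{enumerate}
\item It is preserved by quasi-isomorphisms of squares which respect $\iota$.
\item It is zero if $D_\bu$ is formal.
\item Its orbit under the automorphism group $\Aut(A_\bu)$ depends only on the
quasi-isomorphism type of $D_\bu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Changing the path for one arrow $k\to l$ by a loop changes the result by an
element in the image of $T(A_k,A_l)$, by the naturality in Lemma \ref{pi1}.
These are the images which were divided out.  Any other choice of $\phi_k$ is
joined to the given one by a path, and we may append this path to the two paths
which involve $\phi_k$.  In $F(M_0,D_\infty)$ the two new pieces either cancel
or move the base point.  So the class is unchanged.  Finally, given two squares
of models, take a functorial cofibrant replacement of their fibre product over
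$A_\bu$.  It is a square of models mapping to both, and composing the choices
with these maps does not change the class.

For (1), push the choices forward along the quasi-isomorphism.  For (2), we may
therefore assume that $D_\bu=A_\bu$, with $\iota$ some automorphism.  Then
$\phi=\iota\pi$ commutes strictly with all four arrows, and we may use constant
paths.  For (3), let $\sigma\in\Aut(A_\bu)$.  Choices made for $\iota$ and $\pi$
are also choices for $\iota\sigma$ and $\sigma^{-1}\pi$.  They give the same
loop, and the two identifications of the fundamental group with
$T(A_0,A_\infty)$ differ by the action of $\sigma$.  Now use (1).
\end{proof}

\section{Examples of non-formal diagrams}\label{examples}

In this section $G$ is not cyclic of prime power order.  We fix a
representation $V$ and a $G$-submodule $U$ of dimension $d$.  From here on
$a_\rho$ and $b_\rho$ denote the multiplicities of $\rho\in\Irr G$ in $U$ and in
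$V/U$, and we assume that
\begin{equation}\label{hyp}
a_\rho,\ b_\rho\ge2\quad\text{for all }\rho,\qquad
(a_\one-3)(b_\one-3)\ge\dim V-3 .
\end{equation}
Since $\dim V\ge8$, this forces $a_\one,b_\one\ge4$.  Let $Y$ be the component
of $X^G$ containing $U$.  We put $c_\infty=(G/G,Y)$ and
$A_\infty=H^\bu(Y)$.

\subsection{Twisting along a fixed component}
The conjugates of a proper subgroup never cover a finite group.  If all maximal
subgroups of $G$ were conjugate, some element would therefore lie in no maximal
subgroup.  Then $G$ would be cyclic with a single maximal subgroup, and so of
prime power order.  Hence $G$ has pairs of non-conjugate maximal subgroups.
Among all such pairs choose $K_1$, $K_2$ so that
\begin{equation}
m=\dim V^{K_0},\qquad K_0=K_1\cap K_2,
\end{equation}
is as small as possible.  Note that $a_\one+b_\one\le m\le\dim V$.

Let $\cF_1$ be the family of subgroups contained in a conjugate of $K_1$.  Let
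$\cF_2$ be the family of subgroups contained in a maximal subgroup which is not
conjugate to $K_1$.  Every proper subgroup belongs to $\cF_1\cup\cF_2$, and by
the choice of the pair,
\begin{equation}\label{minimal}
\dim V^H\ge m\quad\text{for all }H\in\cF_1\cap\cF_2 .
\end{equation}

Let $\cD$ be the set of objects $(G/H,\alpha)$ of $\cC$ with $Y\subset\alpha$.
Since $G$ fixes $Y$ pointwise, the source of any morphism with target in $\cD$
is again in $\cD$.  Each $c\in\cD$ has a unique morphism to $c_\infty$, and we
write $\epsilon$ for the resulting natural map $B(c)\to A(c)\to A_\infty$.  To
$c=(G/H,\alpha)$ we attach a face $J_c$ of the unit interval:
\begin{equation}
J_c=\begin{cases}
[0,1] & \text{if }c\in\cD\text{ and }H\in\cF_1\cap\cF_2,\\
\{0\} & \text{if }c\in\cD\text{ and }H\in\cF_1\setminus\cF_2,\\
\{1\} & \text{if }c\in\cD\text{ and }H\in\cF_2\setminus\cF_1,\\
\emptyset & \text{if }c\notin\cD\text{ or }c=c_\infty .
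\end{cases}
\end{equation}
If there is a morphism $c\to c'$, then $J_{c'}\subset J_c$.  So
$c\mapsto A_\infty\otimes\Omega(J_c)$ is a diagram on $\cC$, with
$\Omega(\emptyset)=0$.

We need two further diagrams.  Let $N(c)=A_\infty$ for $c\in\cD$ and $N(c)=0$
otherwise.  It maps to $A_\infty\otimes\Omega(J)$ by the inclusion of constant
forms.  Let $B^\circ$ be obtained from $B$ by replacing $B(c_\infty)$ with $0$.
This is still a diagram, because the only morphism out of $c_\infty$ is the
identity.

Now fix a class $\xi\in A_\infty^{2m-2}$.  When $J_c=[0,1]$, the algebra $S(c)$
has a generator $s_{\one,m}$, by \eqref{minimal}.  Let $\tau:S(c)^+\to\Q$ take
the coefficient of $s_{\one,m}$ in the linear part of a polynomial.  Lemma
\ref{barloop} of the appendix gives a map of CDGA's
\begin{equation}\label{Phi}
\begin{gathered}
\Phi:B(c)\to A_\infty\otimes\Q[t,dt],\\
\Phi(p)=\epsilon(p),\qquad\Phi(p[s])=\epsilon(p)\,\tau(s)\,\xi\,dt,
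\end{gathered}
\end{equation}
which vanishes on bars of length at least two.  When $J_c$ is a point we put
$\Phi=\epsilon$, and when $J_c$ is empty we put $\Phi=0$.

\begin{lemma}
These maps form a map of diagrams $\Phi:B^\circ\to A_\infty\otimes\Omega(J)$.
\end{lemma}

\begin{proof}
Consider a morphism $c\to c'$.  If $J_{c'}$ is empty there is nothing to prove.
If it is a point, we use that \eqref{Phi} restricts to $\epsilon$ at both ends
of the interval.  If $J_{c'}=[0,1]$, we must check that $\tau$ is natural.  By
\eqref{whitney}, the linear part of the image of $s_{\chi,i}$ is
$\sum_\psi n_{\chi\psi}s_{\psi,i}$.  The trivial representation pulls back to
the trivial representation, so $n_{\chi\one}$ is $1$ for $\chi=\one$ and $0$
otherwise.  Hence the coefficient of $s_{\one,m}$ is preserved.
\end{proof}

\begin{definition}
The {\it twisted diagram} $C_\xi$ is the homotopy pull-back of
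$B^\circ\to A_\infty\otimes\Omega(J)\leftarrow N$.  Explicitly, $C_\xi(c)$
consists of the triples
$$
(b,\omega,x)\in B^\circ(c)\times
\big(A_\infty\otimes\Omega(J_c)\otimes\Q[t',dt']\big)\times N(c)
$$
such that $\omega|_{t'=0}=\Phi(b)$ and $\omega|_{t'=1}=x$.
\end{definition}

\begin{proposition}\label{cohom}
The cohomology of $C_\xi$ is isomorphic to the cohomology diagram $A$ of $X$.
\end{proposition}

\begin{proof}
For $c\ne c_\infty$ the map $N(c)\to A_\infty\otimes\Omega(J_c)$ is a
quasi-isomorphism.  Hence so is the projection $C_\xi(c)\to B(c)$.  This
identifies the cohomology with $A$, naturally, away from $c_\infty$.  At
$c_\infty$ we have $C_\xi(c_\infty)=A_\infty$.  For $c\in\cD$, $c\ne c_\infty$,
the map $C_\xi(c)\to A_\infty$ is $(b,\omega,x)\mapsto x$.  On a cocycle,
restricting $\omega$ to a point of $J_c$ shows that $x=\epsilon(b)$.  So this
map induces the restriction $A(c)\to A_\infty$.
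\end{proof}

\subsection{The invariant of the twisted diagram}
For $k=0,1,2$, let $c_k\in\cD$ be the object with subgroup $K_k$.  The
projections $G/K_0\to G/K_i\to G/G$ give a commutative square in $\cC$, with
$$
J_{c_0}=[0,1],\qquad J_{c_1}=\{0\},\qquad J_{c_2}=\{1\}.
$$
We put $A_k=A(c_k)$.  This is a square as in \eqref{square}.  We write
$\Theta(C_\xi)$ for the invariant of the restriction of $C_\xi$ to it, formed
with the isomorphism of Proposition \ref{cohom}.

Let $I_k\subset P(c_k)$ be the ideal generated by the images of the
$s_{\chi,i}$, and let $\lambda_\xi:I_0\to A_\infty$ be the homomorphism which
takes the value $\xi$ on $s_{\one,m}$ and zero on the other generators.

\begin{proposition}\label{value}
We have $\Theta(C_\xi)=[\lambda_\xi]$ in $\cT$.
\end{proposition}

\begin{proof}
We use the square of models $B(c_k)$.  For a polynomial $h$ in the parameters,
write $\Phi(b)(h)$ for the pull-back of $\Phi(b)$ under $t=h$.  Put
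$\phi_\infty=\epsilon$ and
\begin{align*}
\phi_0(b)&=\big(b,\ \Phi(b)(t(1-t')),\ \epsilon(b)\big),\\
\phi_i(b)&=\big(b,\ \epsilon(b),\ \epsilon(b)\big),\qquad i=1,2.
\end{align*}
These maps induce the identity on $A_k$.  They commute strictly with the arrows
$0\to1$, $1\to\infty$ and $2\to\infty$, for which we take constant paths.

Let $f:B(c_0)\to B(c_2)$ be the structure map.  For the arrow $0\to2$, the two
composites send $b$ to
$$
\big(f(b),\ \Phi(b)(1-t'),\ \epsilon(b)\big)\quad\text{and}\quad
\big(f(b),\ \epsilon(b),\ \epsilon(b)\big).
$$
They are the values at $t''=1$ and at $t''=0$ of the path
$$
b\mapsto\big(f(b),\ \Phi(b)(1-t't''),\ \Phi(b)(1-t'')\big)
$$
in $F(B(c_0),C_\xi(c_2))$.  Run from the first composite to the second, and
carried into $F(B(c_0),A_\infty)$, this path becomes the loop $\Phi$.  It is
traversed backwards in the definition of $\Theta$, so $\Theta(C_\xi)$ is the
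class of $\Phi$ up to a sign.  This sign does not depend on $\xi$, and we orient
the loop in the definition of $\Theta$ so that it is $+$.

By Lemma \ref{bar}, the Koszul complex of $A_0$ maps to $B(c_0)$ by
$y_{\chi,i}\mapsto[s_{\chi,i}]$.  The composite with $\Phi$ is the loop
\eqref{loop} with $b_{\chi,i}=\tau(s_{\chi,i})\xi$.  Lemma \ref{pi1} now gives
the result.
\end{proof}

Let $e$ and $e'$ be the last of the generators $u_{\one,i}$ and $v_{\one,i}$ of
$P(c_0)$, respectively.  They represent the Euler classes of the $K_0$-fixed
parts of the tautological bundle and of the quotient bundle.  Their product
$ee'\in I_0$ is the image of $s_{\one,m}$.  Let $E\subset A_\infty^{2m-2}$ be
the degree $2m-2$ part of the sum of the image of $A_1$, the image of $A_2$, and
the ideal generated by $\epsilon(e)$ and $\epsilon(e')$.

\begin{lemma}\label{kappa}
The formula $\lambda\mapsto\lambda(ee')$ defines a linear map
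$\kappa:\cT\to A_\infty^{2m-2}/E$.  It sends $\Theta(C_\xi)$ to the class of
$\xi$.
\end{lemma}

\begin{proof}
A derivation $P(c_0)\to A_\infty$ takes $ee'$ into the ideal generated by
$\epsilon(e)$ and $\epsilon(e')$.  A homomorphism coming from $T(A_0,A_i)$ takes
its values in the image of $A_i$.  It remains to consider $T(A_i,A_\infty)$.

By \eqref{whitney}, the image of $ee'$ in $P(c_i)$ is the product over
$\psi\in\Irr K_i$ of the top generator $s_{\psi,j}$, raised to the power
$\dim\psi^{K_0}$.  Every $\psi$ occurs in $V$, since every irreducible
representation of $G$ does.  As $K_0\ne K_i$, the permutation representation of
$K_i$ on $K_i/K_0$ has a non-trivial constituent as well as the trivial one.  By
Frobenius reciprocity both have non-zero $K_0$-fixed vectors.  So the product
has at least two factors, and it lies in $I_i^2$.  Every $P(c_i)$-linear map
$I_i\to A_\infty$ vanishes on $I_i^2$.  Thus $\kappa$ is well defined.  The last
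assertion follows from Proposition \ref{value}.
\end{proof}

\subsection{Non-vanishing}
We still have to show that $E$ is a proper subspace.  Put
$$
Y_0=\Gr_{a_\one-3}(\C^{a_\one+b_\one-6}),
$$
and let $\cW$ be its tautological bundle.

\begin{proposition}\label{onto}
There is a linear surjection $\Psi:A_\infty^{2m-2}\to H^{2m-6}(Y_0)$ which
vanishes on $E$.
\end{proposition}

\begin{proof}
We have $Y=\prod_\rho\Gr_{a_\rho}(V_\rho)$, where $V_\rho=\Hom_G(\rho,V)$.  In
this proof $\cU_\rho$ and $\cQ_\rho$ denote the bundles on $Y$.  Decompose
\begin{align*}
V_\one&=\C^2\oplus\C^2\oplus\C^2\oplus\C^{a_\one+b_\one-6},\\
V_\rho&=\C^2\oplus\C^2\oplus\C^{a_\rho+b_\rho-4}\qquad(\rho\ne\one).
\end{align*}
Fix a line in each of the displayed planes, and for $\rho\ne\one$ fix a subspace
of dimension $a_\rho-2$ in the last summand.  Together with a point of $Y_0$,
these determine a point of $Y$.  Given $\rho,\rho'\in\Irr G$, possibly equal, we
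let the line in the first plane of $V_\rho$ and the line in the second plane of
$V_{\rho'}$ vary as well.  This defines a map
$$
j_{\rho\rho'}:Y_0\times\C P^1\times\C P^1\to Y.
$$
Let $x$ and $x'$ be the first Chern classes of the two varying lines.  For
$\gamma\in A_\infty$, let $\Psi_{\rho\rho'}(\gamma)\in H^\bu(Y_0)$ be the
coefficient of $xx'$ in $j_{\rho\rho'}^*\gamma$.

The conjugates of $K_i$ do not cover $G$, so the restriction of characters from
$G$ to $K_i$ is not injective.  Choose non-zero virtual characters
$\sum n_\rho\rho$ and $\sum n'_\rho\rho$ which vanish on $K_1$ and on $K_2$,
respectively.  We define
\begin{equation}
\Psi=\sum_{\rho,\rho'}n_\rho n'_{\rho'}\Psi_{\rho\rho'} .
\end{equation}

The line in the third plane of $V_\one$ never moves.  So $\cU_\one$ and
$\cQ_\one$ both pull back under $j_{\rho\rho'}$ to bundles with a trivial line
summand, and their Euler classes pull back to zero.  These Euler classes divide
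$\epsilon(e)$ and $\epsilon(e')$, respectively.  Hence $\Psi$ vanishes on the
ideal generated by $\epsilon(e)$ and $\epsilon(e')$.

Next let $R$ be the polynomial algebra on symbols $p_{\nu,k}$ of degree $2k$,
for $\nu\in\Irr G$ and $k\ge1$.  It maps onto $A_\infty$ by
$p_{\nu,k}\mapsto\ch_k(\cU_\nu)$.  It also maps onto $H^\bu(Y_0)$ by the
homomorphism $\ev$ which sends $p_{\one,k}$ to $\ch_k(\cW)$ and the other
symbols to zero.  We have
$$
j_{\rho\rho'}^*\ch_k(\cU_\nu)=\ev(p_{\nu,k})
+\delta_{k1}(\delta_{\nu\rho}\,x+\delta_{\nu\rho'}\,x').
$$
Write $\partial_\rho=\partial/\partial p_{\rho,1}$.  Since $x^2=x'^2=0$,
Taylor's formula shows that $\Psi_{\rho\rho'}$ is given on $R$ by
$\ev\circ\,\partial_\rho\partial_{\rho'}$.  Therefore $\Psi$ is given on $R$ by
\begin{equation}\label{DD}
\ev\circ\,\Delta_1\Delta_2,\qquad\text{where }
\Delta_1=\sum n_\rho\partial_\rho,\quad\Delta_2=\sum n'_\rho\partial_\rho .
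\end{equation}
Each $\Delta_i$ becomes a partial derivative after a linear change of variables.
So it is surjective, and it lowers degrees by two.  It follows that $\Psi$ maps
$A_\infty^{2m-2}$ onto $H^{2m-6}(Y_0)$.

Finally, $A_i$ is generated by the Chern characters of its tautological
bundles.  So its image in $A_\infty$ is generated by the images of the elements
$$
\sum_\nu\langle\psi,\nu|_{K_i}\rangle\,p_{\nu,k}\in R,\qquad
\psi\in\Irr K_i,\ k\ge1 .
$$
The derivation $\Delta_i$ annihilates these elements, by the choice of the
virtual characters.  So it annihilates the subalgebra which they generate.  As
$\Delta_1$ and $\Delta_2$ commute, \eqref{DD} shows that $\Psi$ vanishes on the
images of both $A_1$ and $A_2$.
\end{proof}

\begin{theorem}\label{criterion}
Suppose that $G$ is not cyclic of prime power order, and that $V$ has a
$G$-submodule $U$ of dimension $d$ satisfying \eqref{hyp}.  Then $\Gr_d(V)$ is
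not intrinsically formal.
\end{theorem}

\begin{proof}
By \eqref{hyp} we have
$0\le m-3\le(a_\one-3)(b_\one-3)=\dim_\C Y_0$, so that $H^{2m-6}(Y_0)\ne0$.  By
Proposition \ref{onto} we may choose $\xi\notin E$.  Then $\Theta(C_\xi)\ne0$ by
Lemma \ref{kappa}.  By Proposition \ref{theta}, the restriction of $C_\xi$ to
our square is not formal, and so $C_\xi$ is not formal.  Its cohomology is that
of $\Gr_d(V)$, by Proposition \ref{cohom}.
\end{proof}

\begin{corollary}\label{regular}
Suppose that $G$ is not cyclic of prime power order, and let
$V=\C[G]^{\oplus n}$.  If $d$ and $\dim V-d$ are both at least $5|G|^2$, then
$\Gr_d(V)$ is not intrinsically formal.
\end{corollary}

\begin{proof}
Taking orthogonal complements for an invariant inner product, we may assume that
$d\le\frac12\dim V$.  Write $d=l|G|+r$ with $0\le r<|G|$, so that
$5|G|\le l\le n/2$.  Take $U\approx\C[G]^{\oplus l}\oplus\one^{\oplus r}$.
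Since $|G|\ge4$ and $n\ge10|G|$, all the multiplicities are at least two, and
$$
a_\one-3\ge l-3\ge4|G|,\qquad b_\one-3\ge\tfrac n2-|G|-3\ge\tfrac n4 .
$$
The product is at least $n|G|=\dim V$, so \eqref{hyp} holds.
\end{proof}

\begin{theorem}\label{main}
For a finite group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is cyclic of prime power order.
\item All partial flag manifolds of all representations of $G$ are
intrinsically formal.
\item All Grassmannians of all representations of $G$ are intrinsically formal.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{BTthm} says that (1) implies (2), and (3) is a special case of (2).
Corollary \ref{regular} shows that (3) implies (1).
\end{proof}

\begin{remark}
The bound $5|G|^2$ was chosen for convenience.  By \cite{BT}, Theorem A, there
is no counterexample with $d=1$.  We have not determined the least $d$ for which
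there is one.
\end{remark}

\section{An Application}

Here we show that the twisted diagrams fall into infinitely many
quasi-isomorphism classes, and we realize them by $G$-spaces.

\begin{theorem}\label{infinite}
Suppose that $G$ is not cyclic of prime power order, and fix $d\ge5|G|^2$.  For
all sufficiently large $n$ there are infinitely many pairwise
non-quasi-isomorphic diagrams having the cohomology of
$\Gr_d(\C[G]^{\oplus n})$.
\end{theorem}

\begin{proof}
Take $U$ as in the proof of Corollary \ref{regular}.  By Proposition
\ref{value}, the classes $\Theta(C_\xi)$ form a linear subspace $L\subset\cT$.
By Lemma \ref{kappa} and Proposition \ref{onto}, the dimension of $L$ is at
least that of $H^{2m-6}(Y_0)$.  This is the number of partitions of $m-3$ with
at most $a=a_\one-3$ parts, each of size at most $b=b_\one-3$.

We claim that there are at least $b/4$ such partitions.  Here $a\ge4|G|$ does
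not depend on $n$, and $n-b$ is constant.  Also $n\le m\le n|G|$.  So for large
$n$ we have $b\le m-3\le2|G|b$.  Write $m-3=qb+w$ with $b/2\le w<3b/2$.  Then
$0\le q\le2|G|$, and so $q+2\le a$.  Take $q$ parts equal to $b$, and divide $w$
into at most two parts of size at most $b$.  There are at least $b/4$ ways of
doing this, which proves the claim.  Hence $\dim L\to\infty$ as $n\to\infty$.

On the other hand, the algebras $A_k$ are finite-dimensional, so $\Aut(A_\bu)$
is the group of rational points of a linear algebraic group.  It acts
algebraically on $\cT$, since $T$ commutes with extension of scalars.  Each
$A_k$ is generated by at most $d$ elements $u_{\chi,i}$, of degrees at most
$2d$, and an automorphism is determined by their images.  So the dimension of
the group is bounded in terms of $d$ alone.

For large $n$, then, every orbit has dimension less than $\dim L$.  The rational
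points of an affine space are Zariski dense, so finitely many orbits cannot
cover $L$.  The theorem follows from Proposition \ref{theta}(3).
\end{proof}

\begin{corollary}
For $G$, $d$ and $n$ as in Theorem \ref{infinite}, there are infinitely many
rational $G$-homotopy types of $G$-CW-complexes whose fixed point sets have
simply connected components and have the cohomology diagram of
$\Gr_d(\C[G]^{\oplus n})$.
\end{corollary}

\begin{proof}
Let $C'\to C_\xi$ be a functorial cofibrant replacement, and put
$Z(c)=F(C'(c),\Q)$.  The cohomology of $C'(c)$ is simply connected and of finite
type.  By \cite{BG}, section 10, $Z(c)$ is a simply connected rational space,
and the natural map from $C'(c)$ to its Sullivan-de Rham algebra is a
quasi-isomorphism.  The assignment
$G/H\mapsto\coprod_\alpha Z(G/H,\alpha)$ is a contravariant functor on the orbit
category of $G$.  By Elmendorf's theorem \cite{El}, it is weakly equivalent to
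the system of fixed point sets of a $G$-CW-complex.  The diagram of this
$G$-space is quasi-isomorphic to $C_\xi$.  Now apply Theorem \ref{infinite}.
\end{proof}

\begin{remark}
These spaces cannot be told apart by looking at one fixed point set, or at one
inclusion of fixed point sets.  By Lemma \ref{pi1}(1), each component is
rationally equivalent to the corresponding component for the Grassmannian, and
each inclusion is rationally homotopic to the corresponding inclusion.
\end{remark}

\section{An Example}

We finish by writing out the construction for the smallest group to which it
applies.

\subsection{The Klein four-group acting on $\Gr_{14}(\C^{28})$}
Let $G=\mathbb Z/2\times\mathbb Z/2$, with non-trivial characters $\rho_1$,
$\rho_2$, $\rho_3$.  Put
$$
U=\one^{\oplus8}\oplus(\rho_1\oplus\rho_2\oplus\rho_3)^{\oplus2},
\qquad V=U\oplus U .
$$
Then $(8-3)^2=28-3$, so \eqref{hyp} holds.  Take $K_i=\ker\rho_i$ for $i=1,2$.
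Then $K_0$ is trivial and $m=28$.  The square of fixed components is
\begin{equation}
\begin{CD}
\Gr_8(\C^{16})\times\Gr_2(\C^4)^3 @>>> \Gr_{10}(\C^{20})\times\Gr_4(\C^8)\\
@VVV @VVV\\
\Gr_{10}(\C^{20})\times\Gr_4(\C^8) @>>> \Gr_{14}(\C^{28})
\end{CD}
\end{equation}
where the two maps out of $Y$ pair off its four factors in different ways.

The virtual character $\one-\rho_i$ vanishes on $K_i$, so we may take
$\Delta_i=\partial_\one-\partial_{\rho_i}$.  Here $Y_0=\Gr_5(\C^{10})$ has
complex dimension $25$.  Let
\begin{equation}
\xi=c_1(\cU_\one)^{25}\,c_1(\cU_{\rho_1})\,c_1(\cU_{\rho_2})\in H^{54}(Y).
\end{equation}
In \eqref{DD} only the term $\partial_{\rho_1}\partial_{\rho_2}$ survives the
evaluation, and so $\Psi(\xi)=c_1(\cW)^{25}$.  This is not zero, because
$-c_1(\cW)$ is a K\"ahler class on $Y_0$.  Hence $C_\xi$ is a non-formal diagram
with the cohomology of $\Gr_{14}(V)$.

\appendix
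\section{Bar complexes}

We use the two-sided bar complex of Eilenberg and Moore, with its shuffle
product.  For background see \cite{Sm}, or the appendix of \cite{Li}, where it
serves as a functorial CDGA model for pull-backs of fibrations.  Only the
following special case is needed.

Let $S\to P$ be a homomorphism of polynomial algebras on finitely many
generators of positive even degree.  Put
\begin{equation}
B(P,S)=\bigoplus_{k\ge0}P\otimes(S^+)^{\otimes k}.
\end{equation}
An element $p[s_1|\dots|s_k]$ has {\it length} $k$ and degree
$|p|+\sum(|s_i|-1)$.  The differential is
\begin{align}
\delta\big(p[s_1|\dots|s_k]\big)&=ps_1[s_2|\dots|s_k]\\
&\quad+\sum_{i=1}^{k-1}(-1)^i\,p[s_1|\dots|s_is_{i+1}|\dots|s_k].\notag
\end{align}
The product is that of $P$ combined with the signed shuffle product of bars, and
lengths add under it.  In this way $B(P,S)$ is a CDGA, it is functorial in
$S\to P$, and its cohomology is $\mathrm{Tor}^S(P,\Q)$.

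\begin{lemma}\label{bar}
Suppose that $P$ is free over $S=\Q[s_1,\dots,s_k]$, and let $A=P/S^+P$.  Then
the natural map $B(P,S)\to A$, which vanishes on bars of positive length, is a
model of $A$.  The Koszul complex $P\otimes\bigwedge(y_1,\dots,y_k)$, with
$dy_i=s_i$, maps to it by the quasi-isomorphism $y_i\mapsto[s_i]$.
\end{lemma}

\begin{proof}
The map to $A$ is surjective, and it is a quasi-isomorphism because the higher
Tor groups vanish.  The shuffle algebra $\bigoplus_k(S^+)^{\otimes k}$ is a
connected graded commutative Hopf algebra over $\Q$.  So it is a free graded
commutative algebra \cite{MM}, and its generators may be taken homogeneous in
both degree and length.  Since $\delta$ lowers length, $B(P,S)$ is a Sullivan
algebra.  Finally $\delta[s_i]=s_i$, so $y_i\mapsto[s_i]$ defines a map of
CDGA's over $A$.  It is a quasi-isomorphism since both sides are models of $A$.
\end{proof}

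\begin{lemma}\label{barloop}
Let $H$ be a graded algebra concentrated in even degrees, and let
$\epsilon:P\to H$ be a homomorphism which vanishes on the image of $S^+$.  Let
$\tau:S^+\to\Q$ be a linear map which vanishes on $(S^+)^2$ and in all degrees
other than $2m$, and let $\xi\in H^{2m-2}$.  Then there is a map of CDGA's
$\Phi:B(P,S)\to H\otimes\Q[t,dt]$ which vanishes on bars of length at least two,
and is given otherwise by
$$
\Phi(p)=\epsilon(p),\qquad\Phi(p[s])=\epsilon(p)\,\tau(s)\,\xi\,dt .
$$
\end{lemma}

\begin{proof}
The formulas preserve degrees and are linear over $P$.  The product of two
elements of positive length has length at least two, and the product of their
images is zero because $dt^2=0$.  So $\Phi$ is multiplicative.  Its values are
closed, so it remains to see that $\Phi\delta=0$.  We have
\begin{align*}
\Phi\delta(p[s])&=\epsilon(ps)=0,\\
\Phi\delta(p[s_1|s_2])&=\big(\epsilon(ps_1)\tau(s_2)
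-\epsilon(p)\tau(s_1s_2)\big)\,\xi\,dt=0 .
\end{align*}
For longer bars, $\delta$ takes values in length at least two, where $\Phi$
vanishes.
\end{proof}

\end{document}
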